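\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vv}{\mathsf{v}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\mom}{mom}
\DeclareMathOperator{\cost}{cost}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Chromatic Polynomials, Corners and Infinite Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Jacobsen's conjecture that the large-$Q$ series for the surface and corner free energies of proper $Q$-colourings of the triangular lattice are given by infinite products of period twelve. It is a special case of a closed formula for the leading coefficients of the chromatic polynomial of any triangulated compact surface whose irregularities are far apart. The formula has an explicit factor for the Euler characteristic, for the boundary, for corners of every angle and for interior vertices of every degree. For large fixed $Q$ it gives the number of colourings with exponentially small relative error.
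\end{abstract}

\maketitle

\section{Introduction}

The chromatic polynomial $P(G,Q)$ counts the proper colourings of a graph $G$ with $Q$ colours. For a large piece of a planar lattice its logarithm splits into a term proportional to the area, a term proportional to the perimeter, and a constant coming from the corners. These are the bulk, surface and corner free energies.

For the triangular lattice, Baxter \cite{Bax86,Bax87} obtained the bulk term by the Bethe ansatz. It is an infinite product in the variable $x$ defined near $Q=\infty$ by
$$Q=2-x-x^{-1},\qquad |x|<1.$$
In 2010 Jacobsen \cite{Jac} computed forty terms of the other two series and conjectured product formulas for them. He suggested that the surface term might be accessible to the Bethe ansatz, and that the corner term would be much harder. In this paper we prove both formulas.

Here is the simplest case of our result. Write $(a_1,\dots,a_j;t)_\infty=\prod_{i}\prod_{n\ge0}(1-a_it^n)$, and put
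\begin{equation}\label{eq:WSC}
\begin{gathered}
W=-\frac1x\,\frac{(x^3,x^4,x^4,x^5;x^6)_\infty}{(x,x^2,x^6,x^7;x^6)_\infty},\qquad
S=\frac{(x,x^6,x^7,x^8;x^{12})_\infty}{(x^3,x^4,x^5,x^{10};x^{12})_\infty},\\
C=\frac{(x,x,x,x^2,x^6;x^6)_\infty}{(x^3,x^4,x^4;x^6)_\infty}.
\end{gathered}
\end{equation}
The product $W$ is Baxter's. For every integer $Q\ge36$, the number of proper $Q$-colourings of the lattice triangle of side $n$ is asymptotic to
\begin{equation}\label{eq:triangle}
C\cdot(x^7,x^9,x^9,x^{11};x^{12})_\infty^3\cdot S^{3n}\cdot W^{\binom{n+2}{2}} .
\end{equation}

For the general statement, let $T$ be a simplicial triangulation of a compact surface, with $\vv$ vertices, $\ell$ boundary vertices and Euler characteristic $\chi$. Let $k(o)$ be the number of triangles containing the vertex $o$. Define
\begin{equation}\label{eq:GH}
G_k=\prod_{j\ge1}\frac{(x^{2kj+5},x^{2kj+7};x^{12})_\infty}{(x^{2kj+11},x^{2kj+13};x^{12})_\infty},
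\qquad H_k=(x^{k-1},x^{k+1};x^k)_\infty .
\end{equation}
We show (Theorem \ref{thm:general}) that, as series in $x$,
\begin{equation}\label{eq:main}
P(T,Q)=C^{\chi}\,W^{\vv}\,S^{\ell}
\prod_{o\in\partial T}\frac{G_{k(o)}}{G_3}
\prod_{o\notin\partial T}\frac{H_{k(o)}}{H_6}\cdot\bigl(1+O(x^{r/2})\bigr)
\end{equation}
whenever $T$ is $r$-sparse in the sense of Definition \ref{def:sparse}. Any triangulation becomes $r$-sparse when each of its triangles is cut into $n^2$ smaller ones with $n\ge5r$. Jacobsen's conjecture is the case of parallelograms.

The proof has two steps. First we replace the free boundary condition on the outer side of a sector or a cone by a product of vertex operators. The resulting partition function can be evaluated exactly at every finite size, by removing one vertex at a time and then applying the $q$-Gauss sum or the triple product identity. Then a degree estimate for sums over partitions shows that this replacement changes the logarithm only by local terms along the outer side. These terms are eliminated by comparing sectors of different angles and sizes.

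The paper is organized as follows. Section 2 recalls the conjecture and establishes the general shape of $\log P$. Section 3 sets up the algebra, and Section 4 contains the exact evaluation. In Section 5 we prove the degree estimate and deduce the conjecture. Section 6 treats interior vertices of arbitrary degree and numerical values of $Q$.

\section{Counting Colourings of Triangulations}

In this section we state the conjecture and reduce \eqref{eq:main} to the determination of some universal series.

\subsection{The conjecture of Jacobsen}
Let $P_{m,n}$ be the chromatic polynomial of a parallelogram of the triangular lattice with $m\times n$ vertices. The free energies are defined in \cite{Jac} by requiring that
$$\log P_{m,n}=mn\,f_{\rm b}+(m+n)f_{\rm s}+f_{\rm c}$$
hold to any given order in $1/Q$ when $m$ and $n$ are large. The series computed there begin
\begin{align*}
\exp f_{\rm s}&=1-2x+x^2+2x^3-2x^4-x^6+2x^7+2x^8-4x^9-2x^{11}+7x^{12}+\cdots,\\
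\exp f_{\rm c}&=1+x-3x^3-5x^4-6x^5+2x^6+11x^7+21x^8+9x^9\\
&\qquad-12x^{10}-41x^{11}-33x^{12}+\cdots .
\end{align*}
The conjecture asserts that, when these are written as $\prod_j(1-x^j)^{\alpha_j}$, the exponents have period $12$. With $[j]=(x^j;x^{12})_\infty$ it takes the following form.

\begin{conjecture}[\cite{Jac}]\label{conj}
$$\exp f_{\rm s}=\biggl(\frac{[1][6][7][8]}{[3][4][5][10]}\biggr)^2,\qquad
\exp f_{\rm c}=\frac{[2][3]^3[4]^2[5]^4[7][9]^5[10]^2[11]^2[12]}{[1][6]^3[8]^3}.$$
\end{conjecture}

Vernier and Jacobsen \cite{VJ} used series expansions to separate the contributions of the angles $\pi/3$ and $2\pi/3$, and made similar conjectures for several other models. Baxter derived the formulas for the square lattice Ising model \cite{BaxI} and the surface term of the self-dual Potts model on the square lattice \cite{BaxP}. We know of no earlier derivation of either formula in Conjecture \ref{conj}.

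\subsection{A cluster expansion}
We work over $\KK=\C((\zeta))$, with
$$q=-\zeta^2,\qquad x=-\zeta^4,\qquad y=x^{1/2}=\sqrt{-1}\,\zeta^2,\qquad
d=\zeta^2+\zeta^{-2}=\zeta^{-2}(1-x).$$
Thus $d^2=Q$. The valuation is normalized by $\ord x=1$, and until \S\ref{sec:numerical} convergence refers to it. We write $a\doteq b$ if $a/b$ is a nonzero constant times a power of $\zeta$. For $a\ne0$ we put $\Log a=\log a_0$, where $a\doteq a_0\in1+\zeta\C[[\zeta]]$.

The next lemma is the formal version of the usual polymer expansion (cf.\ \cite{Sok}).

\begin{lem}\label{lem:cluster}
Let $\kappa>0$. Suppose that each nonempty connected set $I$ of vertices of a finite graph has a weight $z(I)\in\KK$ with $\ord z(I)\ge\kappa|I|$. Let $Z=\sum\prod_jz(I_j)$, summed over all families of pairwise disjoint such sets. Then
$$\log Z=\sum_{I\ \mathrm{connected}}\varphi(I),\qquad \ord\varphi(I)\ge\kappa|I|,$$
where $\varphi(I)$ depends only on the weights of the subsets of $I$.
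\end{lem}

\begin{proof}
Multiply $z(I)$ by $\prod_{i\in I}t_i$ and expand $\log Z$. Let $\varphi(I)$ be the sum of the coefficients of the monomials that involve exactly the variables $t_i$, $i\in I$. A monomial of degree $j$ has a coefficient of order at least $\kappa j$, which gives convergence and the bound. To compute $\varphi(I)$ we may set the other variables equal to zero. If $I$ is disconnected, $Z$ then factors over the components of $I$, so $\varphi(I)=0$.
\end{proof}

\subsection{Sparse triangulations}
Let $T_n$ be the triangulation obtained from $T$ by the standard subdivision of each triangle into $n^2$ triangles. The \emph{sector} $X_{k,n}$ ($k\ge1$) is obtained in this way from a fan of $k$ triangles around a boundary vertex. The \emph{cone} $Y_{k,n}$ ($k\ge3$) is obtained from $k$ triangles around an interior vertex. The distinguished vertex is the \emph{apex}, and the vertices at distance $n$ from it form the \emph{outer path}, which is closed for a cone. Write $X_k$ and $Y_k$ for the unions over all $n$. Then $X_3$ is a half-plane and $Y_6$ is the triangular lattice.

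Call a vertex $o$ \emph{singular} if it is interior with $k(o)\ne6$, or on the boundary with $k(o)\ne3$. The \emph{$r$-ball} of a vertex is the rooted subgraph induced on the vertices within distance $r$, each labelled by its value of $k$ and by whether it is on the boundary.

\begin{defn}\label{def:sparse}
A triangulation is \emph{$r$-sparse} if the following hold.

(a) The $4r$-ball of a singular vertex is that of the apex of some $X_k$ or $Y_k$.

(b) A boundary vertex at distance $>2r$ from all singular vertices has the $2r$-ball of the apex of $X_3$.

(c) A vertex at distance $>r$ from all singular and boundary vertices has the $r$-ball of the apex of $Y_6$.
\end{defn}

For example, $T_n$ is $r$-sparse if $n\ge5r$, and so is a lattice parallelogram with sides at least $5r$.

\begin{prop}\label{prop:local}
Fix $r$. There are series $a_{\rm b},a_{\rm s},a_k,b_k\in\C[[x]]$, with $a_3=b_6=0$, such that every $r$-sparse $T$ satisfies
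$$\Log P(T,Q)\equiv\vv\,a_{\rm b}+\ell\,a_{\rm s}
+\sum_{o\in\partial T}a_{k(o)}+\sum_{o\notin\partial T}b_{k(o)}\pmod{x^{r/2}}.$$
\end{prop}

\begin{proof}
Recall Whitney's formula
\begin{equation}\label{eq:whitney}
P(G,Q)=\sum_A(-1)^{|A|}Q^{c(A)},
\end{equation}
where $A$ runs over sets of edges and $c(A)$ counts the components of the spanning subgraph $A$. It puts $P/Q^{\vv}$ in the form of Lemma \ref{lem:cluster} with $\kappa=1/2$. Singletons have weight $0$, and otherwise $z(I)=Q^{1-|I|}\sum(-1)^{|A|}$, summed over the connected subgraphs with vertex set $I$.

Discard the terms $\varphi(I)$ with $|I|>r$. Divide each remaining term equally among the vertices of $I$, and give every vertex $\Log Q$ in addition. The share of a vertex depends only on its $r$-ball, so it is a constant $a_{\rm b}$ for the vertices in (c).

Let every other vertex keep $a_{\rm b}$ and pass the rest, in equal parts, to the nearest vertices that are singular or on the boundary. The amount received by such a vertex depends only on its $2r$-ball, so it is a constant $a_{\rm s}$ for the vertices in (b).

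Finally let every other boundary vertex keep $a_{\rm s}$ out of this amount and pass the rest to the singular vertex within distance $2r$, which is unique by (a). What a singular vertex collects depends only on its $4r$-ball.
\end{proof}

\section{Some Algebraic Preliminaries}

Colourings of the triangular lattice are related to the Izergin--Korepin model \cite{VJS}, whose symmetry algebra is $U_q(A_2^{(2)})$. Up to normalization, the operators below are the level one currents and vertex operators of that algebra \cite{Jing,JingMisra,HYZ}. Their use for lattice models, together with Baxter's corner transfer matrices \cite{BaxBook}, is the method of \cite{JM}. Gaussian boundary states were introduced in \cite{JKKKM}; for the Izergin--Korepin model with diagonal boundary matrices see \cite{YZ,Koj}. The state needed here carries an additional two-dimensional index. We do not assume any identification of these objects with lattice quantities, and we prove all the relations that we use.

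\subsection{Diagrams}
Let $U_q(\mathfrak{sl}_2)$ have generators $e,f,K^{\pm1}$, with
$$[e,f]=\frac{K-K^{-1}}{q-q^{-1}},\qquad
\Delta e=e\otimes K+1\otimes e,\qquad \Delta f=f\otimes1+K^{-1}\otimes f .$$
Let $U$ be the module with basis $u_\pm$, where $Ku_\pm=q^{\pm1}u_\pm$, $fu_+=u_-$ and $eu_-=u_+$. Write $u_{+-}=u_+\otimes u_-$, and so on. The vector $\cup$ and the functional $\cap$ given by
$$\cup=\zeta u_{+-}+\zeta^{-1}u_{-+},\qquad
\cap(u_{+-})=\zeta,\quad\cap(u_{-+})=\zeta^{-1},\quad\cap(u_{++})=\cap(u_{--})=0$$
are invariant. They assign a module map to every planar diagram of disjoint strands. This map depends only on the isotopy class, and a closed loop has the value $d$. Expanding in the basis $u_\pm$ amounts to orienting the strands, with $+$ pointing upwards. A strand that turns clockwise through a total angle $\vartheta$ has weight $\zeta^{\vartheta/\pi}$ \cite{BKW}.

The map $\Pi=1-d^{-1}\,{\cup}\circ{\cap}$ projects $U\otimes U$ onto its three-dimensional submodule $V$. With $v_+=u_{++}$ and $v_0=fv_+$ we have
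\begin{equation}\label{eq:Pi}
\Pi u_{+-}=-v_0/d,\qquad \Pi u_{-+}=\zeta^2v_0/d,\qquad u_{--}=-fv_0/d .
\end{equation}
Given a plane graph $G$, draw a circle around each vertex, and on each edge pass the circles of its two ends through a copy of $\Pi$. Let $\langle G\rangle$ be the value of this diagram. Choosing the second term of $\Pi$ on a set $A$ of edges produces $2c(A)+|A|-\vv$ loops. Hence \eqref{eq:whitney} gives the well-known identity \cite{BKW,FK}
\begin{equation}\label{eq:bracket}
P(G,Q)=d^{\vv}\langle G\rangle .
\end{equation}
We will use the module maps
\begin{align*}
\nu&=(\Pi\otimes\Pi)(1\otimes\cup\otimes1):V\to V\otimes V,&
\mu&=\Pi(1\otimes\cap\otimes1):V\otimes V\to V,\\
\eta&=(\Pi\otimes1)(1\otimes\cup):U\to V\otimes U,&
\eta'&=(1\otimes\Pi)(\cup\otimes1):U\to U\otimes V,
\end{align*}
and the invariant vector $\Cup=(\Pi\otimes\Pi)(1\otimes\cup\otimes1)\,{\cup}$ of $V\otimes V$.

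\subsection{Vertex operators}
For a series $A$ in variables such as $x,y,z,w,t$, let $A_n$ be obtained by raising all variables to the $n$-th power, and put $\Exp[A]=\exp\sum_{n\ge1}A_n/n$. Thus $\Exp[z]=1/(1-z)$. A factor written as $1/(1-a)$ is always expanded in powers of $a$, and $\CT$ denotes the constant term. Set
$$\rho=1-x+x^2,\qquad\text{so that}\qquad\rho_2=1-x^2+x^4 .$$
On the ring $\Lambda=\KK[p_1,p_2,\dots]$ of symmetric functions put
$$\Gamma_-[A]=\exp\sum_n\frac{A_np_n}{n},\qquad
\Gamma_+[A]=\exp\sum_nA_n\frac{\partial}{\partial p_n}.$$
Then $\Gamma_+[A]\Gamma_-[A']=\Exp[AA']\,\Gamma_-[A']\Gamma_+[A]$.

Let $\cH=\bigoplus_{m\in\Z+1/2}\Lambda|m\rangle$. We call $m$ the \emph{charge} and also regard it as an operator. Let $J$ raise it by one, and let
$$D=\deg+\tfrac12\bigl(m^2-\tfrac14\bigr),\qquad \deg p_n=n .$$
The eigenvalues of $D$, called \emph{degrees}, are nonnegative integers, and the eigenspaces $\cH_j$ are finite-dimensional. Define
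\begin{align*}
E(z)&=\Gamma_-[z/x]\,\Gamma_+[-\rho/(xz)]\,J\,z^{m+1/2},\\
F(z)&=\Gamma_-[-z]\,\Gamma_+[\rho/z]\,J^{-1}z^{-m+1/2},\\
\phi(z)&=\Gamma_-[xz/\rho]\,\Gamma_+[-x/z]\,J\,z^{m+1/2}.
\end{align*}
Each of them satisfies $O(z)=z^DO(1)z^{-D}$. We abbreviate $\phi=\phi(1)$.

\begin{lem}
The operators $e=(-1)^{m-1/2}\CT E$, $f=\CT F$ and $K=q^{2m}$ make each $\cH_j$ a module over $U_q(\mathfrak{sl}_2)$. Moreover $e\phi=\phi e$.
\end{lem}

\begin{proof}
The relations with $K$ are clear. Put $u=w/z$ and $N=\Gamma_-[z/x-w]\Gamma_+[\rho/w-\rho/(xz)]$. Then $E(z)F(w)$ and $-F(w)E(z)$ are the expansions, in $u$ and in $u^{-1}$ respectively, of
$$\frac{1-u}{(1-xu)(1-u/x)}\,Nu^{1/2-m}
=\frac1{1+x}\Bigl(\frac{x}{1-xu}+\frac1{1-u/x}\Bigr)Nu^{1/2-m}.$$
Their difference is supported at $u=x^{\pm1}$. At either point one of the two factors of $N$ is the identity, so $N$ has constant term $1$. Therefore
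$$[e,f]=(-1)^{m-1/2}\,\frac{x^{m+1/2}+x^{1/2-m}}{1+x}=\frac{q^{2m}-q^{-2m}}{q-q^{-1}} .$$
The products $E(w)\phi(z)$ and $\phi(z)E(w)$ are $w-z$ and $z-w$ times the same normally ordered operator. This gives the last assertion.
\end{proof}

The space $\prod_{i,j}\mathrm{Hom}(\cH_j,\cH_i)$ of block matrices carries the adjoint action
$$e\cdot A=(eA-Ae)K^{-1},\qquad f\cdot A=fA-K^{-1}AKf .$$
Every block is finite-dimensional, and $\phi$ is a highest weight vector of weight $q^2$. So there is a unique module map $a\mapsto\Phi_a$ on $V$ with $\Phi_{v_+}=\phi$. Explicitly,
\begin{equation}\label{eq:Phi}
\Phi_{v_0}=f\phi+x^{-1}\phi f,\qquad
\Phi_{fv_0}=f^2\phi+(x^{-1}-1)f\phi f-x^{-1}\phi f^2 .
\end{equation}

\subsection{The boundary state}
Put $\gamma=x^2+x-1$ and
$$B_+=\exp\Bigl(-\sum_{n\ge1}\frac{p_n^2}{2n\rho_n}
+\sum_{n\ge1}\frac{\gamma_n\,p_{2n}}{2n\rho_{2n}}\Bigr)\,|1/2\rangle\in\prod_j\cH_j .$$
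Shifting the variables $p_n$ gives
$$\Gamma_+[\rho A]B_+=\exp\Bigl(\sum_n\frac{\gamma_nA_{2n}-\rho_nA_n^2}{2n}\Bigr)\Gamma_-[-A]B_+ .$$
In particular,
\begin{align}
E(z)B_+&=(z-z^{-1})\,\Gamma_-[(z+z^{-1})/x]\,JB_+,\label{eq:EB}\\
F(w)B_+&=\frac{1-w^{-2}}{1-xw^{-2}}\,\Gamma_-[-w-w^{-1}]\,J^{-1}B_+,\label{eq:FB}\\
\phi(z)B_+&=z\Exp\Bigl[-\frac{x^3(1-x+x^3)}{\rho\rho_2\,z^2}\Bigr]
\Gamma_-[x(z+z^{-1})/\rho]\,JB_+ .\label{eq:phiB}
\end{align}
The right side of \eqref{eq:EB} is odd under $z\mapsto z^{-1}$, so $eB_+=0$. Hence $u_+\mapsto B_+$, $u_-\mapsto fB_+$ is a module map, which we denote by $B$. In particular $efB_+=B_+$ and $f^2B_+=0$.

Give $\cH$ the symmetric bilinear form for which $(|m\rangle,|m'\rangle)=\delta_{m+m',0}$ and $p_n$ is adjoint to $-n\rho_n\,\partial/\partial p_n$. Then $\Gamma_-[A]^*=\Gamma_+[-\rho A]$, $J^*=J$ and $m^*=-m$. It follows that
\begin{equation}\label{eq:adjoint}
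e^*=e,\qquad f^*=f,\qquad D^*=D,\qquad\phi(z)^*=\phi(z^{-1}).
\end{equation}
These relations and the three identities for $B_+$ just noted show that
$$\beta(u_+\otimes h)=\zeta^2(B_+,h),\qquad\beta(u_-\otimes h)=(B_+,fh)$$
defines an invariant functional $\beta$ on $U\otimes\cH$.

\subsection{Words and their convergence}
A \emph{word} is an expression
$$\Phi\,x^{g_1D}\,\Phi\cdots x^{g_{L-1}D}\,\Phi,\qquad g_i\in\tfrac12\Z .$$
It stands for the map $a_1\otimes\dots\otimes a_L\mapsto\Phi_{a_1}x^{g_1D}\cdots\Phi_{a_L}$. We may also put $\beta x^{g_0D}$ in front or $x^{g_LD}B$ behind, each with one more argument in $U$. All these are module maps. Alternatively, we may close the word by applying $\tr(K^{-1}x^{g_0D}\,\cdot\,)$.

The factors $x^{g_iD}$ are the \emph{slots} of the word and the $g_i$ are their \emph{exponents}. The \emph{cost} of a nonempty interval of slots (cyclic, for a closed word) is the sum of its exponents plus the number of factors $\Phi$ that have a slot of the interval on exactly one side. A word is \emph{admissible} if all costs are positive.

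We use the Schur basis $s_\lambda|m\rangle$ of $\cH$. A matrix element of a word is a sum over the choices of a basis vector in each slot.

\begin{lem}\label{lem:conv}
Fix a matrix element of a word. A term in which the slots have degrees $D_i$, and one of them has charge $m$, has order at least
$$\sum_{h\ge1}\sum_I\cost(I)-O(1+|m|),$$
where $I$ runs over the maximal intervals in $\{i:D_i\ge h\}$. In particular, admissible words converge.
\end{lem}

\begin{proof}
The entries of $f$, $B$ and $\beta$ have nonnegative order. The operators $\Gamma_-[x/\rho]$ and $\Gamma_+[-x]$ contribute a factor $x$ for each box added or removed. So an entry of $\Phi_a$ between degrees $i$ and $j$ has order at least $|i-j|-O(1+|m|)$. Add these bounds to $\sum g_iD_i$ and decompose the result by level sets.

If the word is not closed, $m$ is bounded. In general $|m|=O(1+\sqrt{\max D_i})$. For an admissible word the double sum is at least $\frac12\max D_i$, so the terms tend to zero.
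\end{proof}

\section{Exact Evaluation for Sectors and Cones}

In this section we attach a word to the outer path of $X_{k,n}$ or $Y_{k,n}$ and compute the result for all $k$ and $n$.

\subsection{Fusion relations}

\begin{prop}\label{prop:fusion}
There are constants
$$c_1\doteq\Exp\Bigl[\frac x\rho\Bigr],\qquad
c_2\doteq\Exp\Bigl[\frac{x^2-x}\rho\Bigr],\qquad
c_3\doteq c_3'\doteq\Exp\Bigl[\frac{x^2-x^4+x^5}{\rho\rho_2}\Bigr]$$
such that
\begin{align}
\Phi x^{2D}\Phi\circ\nu&=c_1\,x^D\Phi x^D,\label{eq:split}\\
\Phi x^{-2D}\Phi&=c_2\,x^{-D}\Phi x^{-D}\circ\mu,\label{eq:merge}\\
\Phi x^{3D/2}B\circ\eta&=c_3\,x^{3D/2}B,\label{eq:right}\\
\beta x^{3D/2}\Phi\circ\eta'&=c_3'\,\beta x^{3D/2}.\label{eq:left}
\end{align}
The word in \eqref{eq:merge} is not admissible, but it converges when its terms are grouped by the degree of the slot.
\end{prop}

\begin{proof}
All the maps are equivariant, and so is the contribution of each intermediate degree. It suffices to test convergence and equality on generators. We will use the normally ordered operators
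$$N_s(w_1,\dots,w_j)=\Gamma_-\Bigl[\frac{x^2+s}{\rho}-\sum w_i\Bigr]
\Gamma_+\Bigl[-1-\frac{x^2}s+\sum\frac{\rho}{w_i}\Bigr]
J^{2-j}\Bigl(\frac{s}{w_1\cdots w_j}\Bigr)^{m+1/2}.$$
Their matrix elements are Laurent polynomials, and $N_1(1)=\phi$.

\emph{Proof of \eqref{eq:split}.} Put $\phi_1=\phi(x^{-1})$ and $\phi_2=\phi(x)$. By \eqref{eq:Pi} and \eqref{eq:Phi}, the value of $x^{-D}\Phi x^{2D}\Phi x^{-D}$ on $\nu(v_+)$ is
$$-\frac1{d\zeta}\bigl(f\phi_1\phi_2+(x+x^{-1})\phi_1f\phi_2+\phi_1\phi_2f\bigr).$$
After normal ordering, the bracket is the constant term of $\Exp[-x^4/\rho]\,N_1(w)$ times
$$\frac{x^{-1}w^{-1}}{(1-w^{-1})(1-x^2w^{-1})}
+\frac{x+x^{-1}}{(1-x^2w)(1-x^2w^{-1})}
+\frac{x^{-1}w}{(1-w)(1-x^2w)} .$$
This sum vanishes as a rational function. As a series it is killed by $1-w$, so it is a multiple of $\sum_{j\in\Z}w^j$. Letting $j\to+\infty$ shows that the multiple is $1/(x(1-x^2))$. This proves \eqref{eq:split} with
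$$c_1\doteq\Exp[x+x^2-x^4/\rho]=\Exp[x/\rho].$$

\emph{Proof of \eqref{eq:merge}.} Now put $\phi_1=\phi(x)$ and $\phi_2=\phi(s/x)$, so that the powers of $s$ separate the intermediate degrees. Let $c(s)=\Exp[s(1-1/\rho)]$, a series whose coefficients tend to zero. We claim that the following products converge at $s=1$ to the stated values:
\begin{equation}\label{eq:three}
\phi_1\phi_2=0,\qquad\phi_1f\phi_2=c(1)\phi,\qquad\phi_1f^2\phi_2=c(1)(f\phi+\phi f).
\end{equation}
Normal ordering $\phi_1$ against $\phi_2$ gives the factor $(1-s)c(s)$. A current $F(w)$ between them gives the further factor
$$\frac1{(1-w)(1-s/w)}=\frac1{1-s}\sum_{j\in\Z}s^{j_+}w^{-j},\qquad j_+=\max(j,0).$$
The first two claims follow at once.

For the third, let $\xi(u)=(1-u)(1-x^2u)/(1-xu)$ be the factor produced by two currents, and write
$$x^{-1}w_1\,\xi(w_2/w_1)\,N_s(w_1,w_2)=\sum_{i,j}A_{ij}(s)\,w_1^iw_2^j .$$
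In each matrix element the $A_{ij}(s)$ tend to zero, and $\sum A_{ij}(s)=0$ because $\xi(1)=0$. Hence
$$\phi_1f^2\phi_2=c(s)\sum_{i,j}A_{ij}(s)\,\frac{s^{i_++j_+}-1}{1-s}.$$
This converges at $s=1$ to $-c(1)\sum(i_++j_+)A_{ij}(1)$. Since $N_1$ is symmetric,
$$\sum_{i,j}A_{ij}(1)(w^i+w^j)=x^{-1}\bigl(w\xi(w^{-1})+\xi(w)\bigr)N_1(w,1)=(2-w-w^{-1})A(w),$$
where
$$A(w)=\Bigl(\frac1{1-x/w}+\frac w{1-xw}\Bigr)N_1(w,1)=F(w)\phi+\phi F(w).$$
The second difference of $j\mapsto j_+$ is $\delta_{j,0}$. Therefore $-\sum(i_++j_+)A_{ij}(1)=\CT A(w)$, and \eqref{eq:three} is proved.

By \eqref{eq:Phi} and \eqref{eq:three}, the word $x^D\Phi x^{-2D}\Phi x^D$ sends
$$v_+\otimes v_+,\quad v_+\otimes v_0,\quad v_+\otimes fv_0
\qquad\text{to}\qquad 0,\quad c(1)\Phi_{v_+},\quad c(1)\Phi_{v_0}.$$
The map $\mu$ sends the same vectors to $0$, $\zeta v_+$, $\zeta v_0$. They generate $V\otimes V$, so \eqref{eq:merge} holds with $c_2=c(1)/\zeta$.

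\emph{Proof of \eqref{eq:right}.} Put $z=y^{-3}$, so that $x(z+z^{-1})/\rho=y+y^{-1}$. The value of $x^{-3D/2}\Phi x^{3D/2}B$ on $\eta(u_+)$ is $-\zeta(1-x)^{-1}B'$, where
$$B'=\bigl(f\phi(z)+x^{-1}\rho\,\phi(z)f\bigr)B_+ .$$
Let $c_0=\Exp[-x^6(1-x+x^3)/(\rho\rho_2)]$. By \eqref{eq:FB} and \eqref{eq:phiB}, $B'$ is the constant term of $c_0\,\Gamma_-[y+y^{-1}-w-w^{-1}]B_+$ times
$$\Bigl(\frac{y^{-3}w^{-1}}{1-y^{-1}w^{-1}}+\frac{x^{-1}\rho}{1-y^5w}\Bigr)
\frac{1-w^{-2}}{(1-y^5w^{-1})(1-xw^{-2})} .$$
As a rational function, this equals
$$\frac{1-x}{x}\cdot\frac{w-w^{-1}}{(w+w^{-1}-y-y^{-1})(1-y^5w)(1-y^5w^{-1})},$$
which is odd under $w\mapsto w^{-1}$. If the first fraction were expanded in powers of $yw$, the constant term would thus vanish. The two expansions of that fraction differ by $x^{-1}\sum_{j\in\Z}(yw)^j$. Evaluating the other factors at $w=y^{-1}$, we obtain
$$B'=\frac{c_0(1-x)}{x(1-x^2)(1-x^3)}\,B_+ .$$
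This proves \eqref{eq:right} with $c_3\doteq c_0\Exp[x^2+x^3]$. The stated form follows from
$$(x^2+x^3)\rho\rho_2-x^6(1-x+x^3)=x^2-x^4+x^5 .$$

\emph{Proof of \eqref{eq:left}.} The value of $\beta x^{3D/2}\Phi x^{-3D/2}$ on $\eta'(u_+)\otimes h$ is
$$\frac{1}{\zeta(1-x)}\bigl(B_+,(\rho f\phi(y^3)+x\phi(y^3)f)h\bigr)=\frac{x}{\zeta(1-x)}(B',h),$$
by \eqref{eq:adjoint}. An invariant functional on $U\otimes\cH$ is determined by its values on $u_+\otimes\cH$, so the formula for $B'$ completes the proof.
\end{proof}

\begin{cor}
Put $R=(1\otimes\mu)(\nu\otimes1)$ and $R'=(\mu\otimes1)(1\otimes\eta)$. Then
\begin{align}
\Phi x^D\Phi\circ R&=(c_1/c_2)\,x^D\Phi x^{-D}\Phi x^D,\label{eq:rhombus}\\
\Phi x^{D/2}B\circ R'&=(c_3/c_2)\,x^D\Phi x^{-D/2}B,\label{eq:flip}\\
\Phi x^{3D}\Phi\circ\Cup&=c_1c_2\,x^{3D}.\label{eq:unit}
\end{align}
\end{cor}

\begin{proof}
Consider the three expressions
$$\Phi x^{2D}\Phi x^{-2D}\Phi\circ(\nu\otimes1),\quad
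\Phi x^{-2D}\Phi x^{3D/2}B\circ(1\otimes\eta),\quad
\Phi x^{-2D}\Phi x^{3D}\Phi\circ(1\otimes\Cup).$$
Each has two slots. The slot of exponent $-2$ has cost $0$, and the other two intervals have positive cost. By Lemma \ref{lem:conv} the terms tend to zero as the degree of the other slot grows, uniformly in the degree of the slot of exponent $-2$. When the other degree is fixed, the series converges by Proposition \ref{prop:fusion}. So the double series over degrees converges and may be summed in either order.

Doing so for the first two expressions gives \eqref{eq:rhombus} and \eqref{eq:flip}. Let $A$ be the left side of \eqref{eq:unit}. Since $(\mu\otimes1)(1\otimes\Cup)=\nu$, the third expression gives
$$\phi\,x^{-2D}A=c_1c_2\,\phi\,x^D .$$
Next apply $\Phi x^{2D}\Phi x^{2D}\Phi$ to the vector $(\nu\otimes1)\Cup=(1\otimes\nu)\Cup$ and use \eqref{eq:split}. We get $x^DA=Ax^D$, so $A$ preserves each $\cH_j$. As $\phi$ is injective on $\cH$, \eqref{eq:unit} follows.
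\end{proof}

\subsection{Removing the vertices}
Let $o_0,\dots,o_L$, with $L=kn$, be the outer path of $X=X_{k,n}$, read from left to right with $X$ below it. Draw the diagram of $\langle X\rangle$, but cut the circles of the $o_i$ along the path, extended beyond its ends, and discard their outer parts. Each edge of the path leaves two strands coming out of a projector, and each end leaves one more strand. This defines an invariant vector
$$[X]\in U\otimes V^{\otimes L}\otimes U .$$
In the same way a cone $Y$, with a base point $o_0=o_L$, defines $[Y]\in V^{\otimes L}$. The same definitions apply to the graphs obtained below by deleting vertices.

A \emph{bend} is a vertex of the outer path shared by two of the $k$ large triangles. Give $o_i$ the exponent $g_i=1$ at a bend, $g_i=1/2$ at either end of the path of a sector, and $g_i=0$ elsewhere. Define
\begin{align*}
Z(X_{k,n})&=\beta x^{g_0D}\Phi x^{g_1D}\cdots\Phi x^{g_LD}B\circ[X_{k,n}],\\
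Z(Y_{k,n})&=\tr\bigl(K^{-1}x^{g_0D}\Phi x^{g_1D}\cdots\Phi\circ[Y_{k,n}]\bigr).
\end{align*}
Both words are admissible.

An admissible closed word gives a value independent of the base point. Indeed, carrying the first pair of strands around the diagram to the last position turns it through $2\pi$ counterclockwise, which acts on $V$ as $K^{-1}$. On the other hand, $\tr(K^{-1}\Phi_aA)=\tr(K^{-1}A\,\Phi_{K^{-1}a})$.

\begin{prop}\label{prop:peel}
We have
\begin{align*}
Z(X_{k,n})&\doteq\Bigl(\frac{c_1}{c_2}\Bigr)^{k\binom n2}c_1^{kn}
\Bigl(\frac{c_3^2}{c_1c_2}\Bigr)^n(1-x)\,(B_+,x^{kD}fB_+),\\
Z(Y_{k,n})&\doteq\Bigl(\frac{c_1}{c_2}\Bigr)^{k\binom n2}c_1^{kn}\,\tr(K^{-1}x^{kD}).
\end{align*}
\end{prop}

\begin{proof}
We delete vertices of the path by four moves. In each case the old vector is obtained from the new one by applying the indicated map, and the cited relation gives the new exponents.

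(i) A vertex of exponent $2$ lying in one triangle is deleted, and both neighbours gain $1$. The map is $\nu$ and the factor is $c_1$, by \eqref{eq:split}.

(ii) A vertex of exponent $1$ lying in two triangles is replaced by the opposite vertex of their rhombus. The new vertex has exponent $-1$, and both neighbours gain $1$. The map is $R$ and the factor is $c_1/c_2$, by \eqref{eq:rhombus}.

(iii) The right end, of exponent $1/2$ and lying in one triangle, is replaced by the third vertex of that triangle. The new end has exponent $-1/2$, and its neighbour gains $1$. The map is $R'$ and the factor is $c_3/c_2$, by \eqref{eq:flip}.

(iv) The left end, of exponent $3/2$ and lying in no triangle, is deleted, and its neighbour gains $3/2$. The map is $\eta'$ and the factor is $c_3'$, by \eqref{eq:left}.

In $X_{k,n}$ delete $o_L,\dots,o_0$ in this order. The first move is (iii). When the turn of a later vertex comes, it has lost one triangle and gained $1$ in exponent. So we use (i) at the $k-1$ bends, (ii) at the other $k(n-1)$ intermediate vertices, and (iv) at $o_0$.

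For $n\ge2$, each new vertex gains $1$ from the next move, except that a new bend gains $1$ from each of the next two moves, and the new left end gains $3/2$. We thus arrive exactly at $Z(X_{k,n-1})$. For $n=1$ only the apex remains, with exponent $k$, and
$$\beta x^{kD}B\circ\cup=\zeta^{-1}(1-x)(B_+,x^{kD}fB_+).$$

In $Y_{k,n}$ start with (ii) at a bend and continue around the cycle. For $n\ge2$ the last vertex has lost two triangles and is removed by (i). After $k$ moves (i) and $k(n-1)$ moves (ii) we reach $Z(Y_{k,n-1})$. For $n=1$, one move (ii) and $k-2$ moves (i) leave a single edge, with vector $\Cup$ and exponents $3$ and $k-3$. By \eqref{eq:unit} the total is $c_1^k\tr(K^{-1}x^{kD})$.

At every stage the exponents sum to $k$ and at most one is negative. That one is either $-1$ away from the ends or $-1/2$ at the right end, and all other exponents at ends are positive. Hence all the words that occur are admissible, which justifies the substitutions.
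\end{proof}

\subsection{Calculation of the overlap and the trace}

\begin{prop}\label{prop:overlap}
We have $(B_+,x^{kD}fB_+)=G_k$ and $\tr(K^{-1}x^{kD})\doteq(1-x)H_k$.
\end{prop}

\begin{proof}
Put $t=x^k$. By the Jacobi triple product identity,
$$\tr(K^{-1}t^D)=\frac{q^{-1}}{(t;t)_\infty}\sum_{j\in\Z}(-x)^{-j}t^{j(j+1)/2}=q^{-1}(x,t/x;t)_\infty .$$
This is the second formula.

For the first, recall Mehler's formula. If $(p^i,p^j)=\delta_{ij}\,j!\,a^j$, then
$$\bigl(e^{p^2/2a+bp},\,e^{\tau^2p^2/2a+\tau b'p}\bigr)
=(1-\tau^2)^{-1/2}\exp\Bigl(a\,\frac{2\tau bb'+\tau^2(b^2+b'^2)}{2(1-\tau^2)}\Bigr).$$
We apply it to each $p_n$ in \eqref{eq:FB}. Here $a=-n\rho_n$ and $\tau=t^n$, while $b$ is the coefficient of $p_n$ in the exponent of $B_+$ and $b'=b-(w^n+w^{-n})/n$. The product over $n$ gives
$$(B_+,t^DF(w)B_+)=\Exp\Bigl[\frac{t^2}{1-t^2}\Bigl(\frac12-\frac{\gamma^2}{2\rho_2}-\rho\Bigr)\Bigr]
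\frac{(w^{-2},t^2w^2;t^2)_\infty}{(xw^{-2},xt^2w^2;t^2)_\infty}.$$
By the $q$-binomial theorem and the $q$-Gauss sum \cite[(1.3.2), (1.5.1)]{GR}, the last quotient has constant term
$$\sum_{j\ge0}\frac{(x^{-1};t^2)_j^2}{(t^2;t^2)_j^2}(xt)^{2j}
=\frac{(xt^2;t^2)_\infty^2}{(t^2,x^2t^2;t^2)_\infty}
=\Exp\Bigl[\frac{t^2(1-x)^2}{1-t^2}\Bigr].$$
Since $\gamma^2=\rho_2-2x+2x^3$, we obtain
\begin{equation}\label{eq:GExp}
(B_+,t^DfB_+)=\Exp\Bigl[-\frac{x^5}{\rho_2}\cdot\frac{t^2}{1-t^2}\Bigr].
\end{equation}
This is $G_k$, because $1/\rho_2=(1+x^2-x^6-x^8)/(1-x^{12})$.
\end{proof}

\section{Closed Formula for the Surface and Corner Free Energies}

In this section $X$ denotes either $X_{k,n}$ or $Y_{k,n}$. We compare $Z(X)$ with $\langle X\rangle$ and use the result to identify the series of Proposition \ref{prop:local}.

\subsection{Two state sums}\label{sec:states}
Draw $X$ as a convex polygon made of $k$ congruent isosceles triangles, each subdivided linearly. Take their angle at the apex to be $\delta=\pi/(k+1)$ for a sector and $\delta=2\pi/k$ for a cone. The outer path then turns through $\delta$ at each bend.

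We regard $\langle X\rangle$ as a network. Its \emph{nodes} are the edges of $X$, each carrying the matrix $\Pi$. Its \emph{bonds} are the arcs into which the edges cut the circles. A bond $a$ subtends an angle $\theta_a>0$. A state assigns to it $\epsilon_a=0$ (counterclockwise) or $\epsilon_a=1$ (clockwise).

The network for $Z(X)$ differs from this one only along the outer path.
\begin{itemize}
\item The edges of the path carry $\zeta^2\Phi\circ\Pi$.
\item The exterior arc at $o_i$ is replaced by a \emph{Fock bond}. A state labels it by a basis vector $s_\lambda|m\rangle$, and we set $\epsilon_a=\frac12-m$. We put $\theta_a=\delta$ at a bend and $\theta_a=0$ otherwise.
\item At each end of a sector there is an additional node, carrying $\beta$ or $B$. It joins the Fock bond to an ordinary arc, whose angle is the supplement of the angle of $X$ there.
\end{itemize}
In either network let
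\begin{equation}\label{eq:wt}
\wt(\sigma)=\prod_{\text{nodes}}(\text{matrix entry})\cdot
\prod_{\text{bonds}}\zeta^{2\theta_a\epsilon_a/\pi}\cdot
\prod_{\text{Fock bonds}}x^{g_iD_i},
\end{equation}
where $D_i$ is the degree of the label at $o_i$.

\begin{lem}
Up to a monomial, $\sum_\sigma\wt(\sigma)$ equals $\langle X\rangle$ for the first network and $Z(X)$ for the second.
\end{lem}

\begin{proof}
For $\langle X\rangle$ this is the turning rule, after dividing out the weight of the counterclockwise orientation.

To obtain $[X]$ we must also make the outgoing strands parallel. Let $\epsilon_i$ and $\theta_i$ refer to the Fock bond at $o_i$. Turn the pair of strands leaving the $i$-th edge of the path clockwise through $\alpha_i$, where $\alpha_i-\alpha_{i+1}=\theta_i$. By conservation of charge this contributes $\zeta^{2\alpha_i(\epsilon_i-\epsilon_{i-1})/\pi}$, and
$$\sum_{i=1}^L\alpha_i(\epsilon_i-\epsilon_{i-1})
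=\sum_{0<i<L}\theta_i\epsilon_i+\alpha_L\epsilon_L-\alpha_1\epsilon_0 .$$
For a sector, turning the two single strands cancels the last two terms up to a constant. For a cone these terms equal $(\theta_0-2\pi)\epsilon_0$, and the unwanted factor $\zeta^{-4\epsilon_0}$ is cancelled by $K^{-1}=q^{-1}\zeta^{4\epsilon_0}$.
\end{proof}

The angles are only a device for the estimate below. To see this, direct all bonds counterclockwise around their vertices. In a state of nonzero weight, conservation of charge says that $\epsilon$ is an integer circulation on a plane graph. It is therefore an integer combination of the boundaries of the bounded faces enclosed by its support. These faces correspond to the vertices and triangles of $X$. The sum of the $\theta_a$ around a face is $\pi$ for a triangle or a vertex with a Fock bond, and $2\pi$ for any other vertex. Consequently the middle factor of \eqref{eq:wt} is an integer power of $\zeta$, and it is determined by the combinatorics of any disc in $X$ containing the support.

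\subsection{Degree estimates}
Call an arc \emph{excited} if it is clockwise, and a Fock bond \emph{excited} if its label is not $|1/2\rangle$. The \emph{ground state} has no excited bond. Most Fock bonds have $\theta_i=g_i=0$, so exciting them carries no visible penalty in \eqref{eq:wt}. The next proposition shows that a penalty is nevertheless paid.

\begin{prop}\label{prop:degree}
In both networks every entry of the ground state has order $0$. There is $\kappa>0$, depending on $k$ but not on $n$, such that
$$\ord\wt(\sigma)\ge\kappa\cdot\#\{\text{excited bonds of }\sigma\}.$$
\end{prop}

\begin{proof}
On the span of $u_{+-},u_{-+}$ we have
$$\Pi=\frac1{1-x}\begin{pmatrix}1&-\zeta^2\\-\zeta^2&\zeta^4\end{pmatrix}.$$
Write $\Phi_{+-}=\Phi_{\Pi u_{+-}}$, and so on. By \eqref{eq:Pi} and \eqref{eq:Phi},
\begin{equation}\label{eq:entries}
\Phi_{++}=\phi,\quad
\zeta^2\Phi_{+-}=\frac{\phi f+xf\phi}{1-x},\quad
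\Phi_{-+}=-\zeta^2\Phi_{+-},\quad
\Phi_{--}=[f,\Phi_{+-}].
\end{equation}
So all entries at nodes have nonnegative order. The ground state uses $u_{+-}$ at the edges, $u_+$ at $B$ and $u_-$ at $\beta$, and its entries are $1+O(x)$.

An excited arc contributes $\theta_a/2\pi$ to the order, and this is bounded below in terms of $k$. For a Fock bond we have $\epsilon_i\ge-D_i$. Since $\delta\le2\pi/3$, a Fock bond at a bend or an end contributes at least $D_i/2$. The other Fock bonds contribute $0$. Let $\omega=\ord\wt(\sigma)$, which we may assume finite. Then the number of excited arcs is $O(\omega)$. It remains to prove the same for the Fock bonds.

Encode $s_\lambda|m\rangle$ by the set $M=\{\lambda_i-i+m+\frac12:i\ge1\}\subset\Z$. Let $M^\circ$ be the symmetric difference of $M$ and $\Z_{\le0}$, and put
$$\mom(M)=\sum_{j\in M^\circ}j .$$
The label is excited exactly when $M^\circ\ne\emptyset$. Its degree is $\sum_{j\in M^\circ}|j|\ge|\mom(M)|$. Adding or removing a box of $\lambda$ changes $\mom$ by $\pm1$. The operator $J$ translates $M^\circ$ by $1$ and then inserts or deletes the element $1$, so it lowers $\mom$ by at most $1$.

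By the boson--fermion correspondence \cite[Chapter 14]{Kac},
$$\Gamma_-[-w]\Gamma_+[w^{-1}]J^{-1}w^{1/2-m}=\sum_{j\in\Z}\psi_j^*w^{-j},$$
where $\psi_j^*$ deletes $j$ from $M$, up to sign, and gives $0$ if $j\notin M$. Hence
$$f=\sum_{j\ge0}\psi^*_{-j}\,\Gamma^{(j)},$$
where $\Gamma^{(j)}$ is the part of $\Gamma_+[x^2-x]$ that removes $j$ boxes. The $j$-th term has order at least $j$ and changes $\mom$ by at most $2j$. Likewise $\phi$ consists of $J$ and of removals and additions of boxes, each contributing order at least $1$.

Let $M_i$ be the label at $o_i$, and let $\omega_i$ be the order of the entry at the $i$-th edge of the path, which maps $M_i$ to $M_{i-1}$. By \eqref{eq:entries} and the preceding paragraph,
\begin{equation}\label{eq:drift1}
\mom(M_{i-1})-\mom(M_i)\ge-1-2\omega_i .
\end{equation}
Call this edge \emph{quiet} if its two arcs are unexcited and $\omega_i=0$. The entries of $\zeta^2\Phi_{+-}$ lie in $\C[[x]]$, so only $O(\omega)$ edges of the path are not quiet. Moreover
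$$\zeta^2\Phi_{+-}\equiv J\psi_0^*\pmod x,$$
and $J\psi_0^*$, when it does not vanish, simply translates $M^\circ$ by $1$. At a quiet edge we therefore have
\begin{equation}\label{eq:drift2}
\mom(M_{i-1})-\mom(M_i)=|M_i^\circ| .
\end{equation}
Sum \eqref{eq:drift2} over the quiet edges and \eqref{eq:drift1} over the others. This gives
$$\sum_{i\ \mathrm{quiet}}|M_i^\circ|\le\mom(M_0)-\mom(M_L)+O(\omega).$$
For a cone $M_0=M_L$. For a sector $\mom(M_0)-\mom(M_L)\le D_0+D_L\le2\omega$. So $O(\omega)$ of the labels $M_1,\dots,M_L$ are excited. If $M_0$ is excited in a sector, then $D_0\ge1$ or the adjacent arc is excited. This completes the proof.
\end{proof}

\begin{cor}\label{cor:compare}
Fix $r$ and a finite set of values of $k$. There are $\alpha,\tau,\iota\in\C[[\zeta]]$ such that, for these $k$ and all large $n$,
\begin{align*}
\Log\langle X_{k,n}\rangle-\Log Z(X_{k,n})&\equiv kn\alpha+(k-1)\tau+\iota,\\
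\Log\langle Y_{k,n}\rangle-\Log Z(Y_{k,n})&\equiv kn\alpha+k\tau
\end{align*}
modulo $x^{r/2}$.
\end{cor}

\begin{proof}
Divide the entries at each node by the ground state entry. The weight of a state then factors over the connected components of its set of excited bonds. Let $z(I)$ be the total weight of the states whose excited bonds form a connected graph with node set $I$. This sum converges by Lemma \ref{lem:conv}, and $\ord z(I)\ge\kappa|I|/2$ by Proposition \ref{prop:degree}. So Lemma \ref{lem:cluster} applies to both networks. Modulo $x^{r/2}$, only connected sets of size bounded independently of $n$ contribute.

A set containing no edge of the outer path and no additional node contributes equally to both networks. For large $n$, any other contributing set lies in a small disc, far from the apex, that contains at most one bend or end. By the last paragraph of \S\ref{sec:states}, its contribution depends only on the combinatorics of that disc. It is thus unchanged by translation along a straight part of the path, and it does not depend on $k$, on $n$, or on whether $X$ is a sector or a cone. The same holds for the ground state entries.

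The difference of the two logarithms is therefore a constant $\alpha$ for each edge of the path, with a correction $\tau$ for each bend and a correction $\iota$ for the pair of ends.
\end{proof}

\subsection{Determination of the universal series}
We work modulo $x^{r/2}$, with a finite set of values of $k$ that includes $3$ and $6$. Put $\lambda_0=\log(1-x)=\Log d$ and $\lambda_i=\Log c_i$ for $i=1,2,3$.

The cone $Y_{k,n}$ has $\vv=1+k\binom{n+1}2$ and $\ell=kn$, and $k$ of its boundary vertices lie in exactly two triangles. Combining \eqref{eq:bracket}, Propositions \ref{prop:local}, \ref{prop:peel} and \ref{prop:overlap}, and Corollary \ref{cor:compare}, we get for large $n$
\begin{multline}\label{eq:cone}
\Bigl(1+k\tbinom{n+1}2\Bigr)(a_{\rm b}-\lambda_0)+kn\,a_{\rm s}+ka_2+b_k\\
\equiv k\tbinom n2(\lambda_1-\lambda_2)+kn(\lambda_1+\alpha)+\lambda_0+\log H_k+k\tau .
\end{multline}
The sector $X_{k,n}$ has $\vv=1+n+k\binom{n+1}2$ and $\ell=(k+2)n$. Its corners are the apex, the two ends and the $k-1$ bends. Hence
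\begin{multline}\label{eq:sector}
\Bigl(1+n+k\tbinom{n+1}2\Bigr)(a_{\rm b}-\lambda_0)+(k+2)n\,a_{\rm s}+a_k+2a_1+(k-1)a_2\\
\equiv k\tbinom n2(\lambda_1-\lambda_2)+kn(\lambda_1+\alpha)+n(2\lambda_3-\lambda_1-\lambda_2)\\
+\lambda_0+\log G_k+(k-1)\tau+\iota .
\end{multline}
These are identities between polynomials in $n$.

The coefficient of $n^2$ gives
$$a_{\rm b}\equiv\lambda_0+\lambda_1-\lambda_2=\log\Exp\Bigl[\frac{x-x^3}{\rho}\Bigr]=\Log W,$$
in agreement with Baxter. Next subtract \eqref{eq:cone} from \eqref{eq:sector} and take the coefficient of $n$. This gives
$$a_{\rm s}\equiv\lambda_3-\lambda_1=\log\Exp\Bigl[-\frac{x(1-x)(1-x^2)}{\rho\rho_2}\Bigr]=\log S,$$
because
$$\frac{x(1-x)(1-x^2)}{\rho\rho_2}=\frac{x-x^3-x^4-x^5+x^6+x^7+x^8-x^{10}}{1-x^{12}} .$$
Since $b_6=0$, the constant term of \eqref{eq:cone} for $k=6$ gives
\begin{equation}\label{eq:C}
6(a_2-\tau)\equiv2\lambda_0-a_{\rm b}+\log H_6\equiv\log\frac{QH_6}{W}=\log C .
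\end{equation}
Finally take the constant term of \eqref{eq:sector} and subtract the case $k=3$. Since $a_3=0$,
\begin{equation}\label{eq:ak}
a_k\equiv\log\frac{G_k}{G_3}+\frac{3-k}6\log C .
\end{equation}
Euler's formula for a triangulated surface reads
\begin{equation}\label{eq:GB}
\sum_{o\in\partial T}(3-k(o))+\sum_{o\notin\partial T}(6-k(o))=6\chi .
\end{equation}
Substituting in Proposition \ref{prop:local}, and noting that $P$ and $W^{\vv}$ have the same leading term, we arrive at the following result.

\begin{thm}\label{thm:flat}
Let $T$ be an $r$-sparse triangulated compact surface whose interior vertices all have degree $6$. Then
$$P(T,Q)=C^\chi\,W^{\vv}\,S^\ell\prod_{o\in\partial T}\frac{G_{k(o)}}{G_3}\cdot\bigl(1+O(x^{r/2})\bigr).$$
\end{thm}

\subsection{Comparison with the predictions of Jacobsen}
By \eqref{eq:GExp}, the factors for the angles $\pi/3$ and $2\pi/3$ are
$$\frac{G_1}{G_3}=\Exp\Bigl[-\frac{x^7+2x^9+x^{11}}{1-x^{12}}\Bigr]=[7][9]^2[11],\qquad
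\frac{G_2}{G_3}=\Exp\Bigl[-\frac{x^9}{1-x^{12}}\Bigr]=[9].$$

\begin{thm}
Conjecture \ref{conj} is true.
\end{thm}

\begin{proof}
The parallelogram has $\chi=1$, $\vv=mn$ and $\ell=2(m+n)-4$, with two corners of each kind. Theorem \ref{thm:flat} gives
$$\exp f_{\rm s}=S^2,\qquad\exp f_{\rm c}=C\,S^{-4}\,[7]^2[9]^6[11]^2 .$$
By \eqref{eq:WSC},
$$S=\frac{[1][6][7][8]}{[3][4][5][10]},\qquad
C=\frac{[1]^3[2][6][7]^3[8][12]}{[3][4]^2[9][10]^2}.$$
Substitution gives the two conjectured products.
\end{proof}

The doubling of the period from $6$ in the bulk to $12$ at the boundary was observed in \cite{Jac,VJ}. Here it comes from the denominator $\rho_2=\rho(x^2)$ in the boundary state.

\section{Beyond the Predictions of Jacobsen}

Theorem \ref{thm:flat} already covers nonconvex polygons and polygons with holes. In this section we remove the restriction on the interior vertices, and then pass from series to numbers.

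\subsection{Interior vertices of arbitrary degree}

\begin{thm}\label{thm:general}
Formula \eqref{eq:main} holds for every $r$-sparse triangulated compact surface, with or without boundary and orientable or not.
\end{thm}

\begin{proof}
Take the constant term of \eqref{eq:cone} and subtract the case $k=6$. By \eqref{eq:C},
$$b_k\equiv\log\frac{H_k}{H_6}+\frac{6-k}6\log C\pmod{x^{r/2}} .$$
Insert this and \eqref{eq:ak} in Proposition \ref{prop:local}, which does not require planarity, and use \eqref{eq:GB}.
\end{proof}

\subsection{Asymptotics for a fixed number of colours}\label{sec:numerical}
Sokal \cite{Sok} proved that the chromatic roots of a graph of maximum degree at most $\Delta$ lie in a disc of radius proportional to $\Delta$. We use the bound $|Q|\le5.94\,\Delta$ of Jenssen, Patel and Regts \cite{JPR}.

\begin{cor}
Fix $\Delta\ge6$ and $Q\in\C$ with $|Q|>5.94\,\Delta$. There is $\vartheta<1$ such that every $r$-sparse $T$ of maximum degree at most $\Delta$ satisfies
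$$P(T,Q)=C^{\chi}\,W^{\vv}\,S^{\ell}
\prod_{o\in\partial T}\frac{G_{k(o)}}{G_3}
\prod_{o\notin\partial T}\frac{H_{k(o)}}{H_6}\cdot\exp O(\vv\,\vartheta^r).$$
The implied constant depends only on $\Delta$ and $Q$.
\end{cor}

\begin{proof}
The variable $x$ is a holomorphic function of $Q\notin[0,4]$ with a simple zero at infinity. The infinite products in \eqref{eq:WSC} and \eqref{eq:GH} are holomorphic and nonzero for $|x|<1$. So the logarithm of the ratio of $P$ to the displayed product is holomorphic for $5.94\,\Delta<|Q|\le\infty$.

Choose a radius $R_0$ strictly between $5.94\,\Delta$ and the given $|Q|$. Writing $P$ as a product of $\vv$ linear factors, we see that this logarithm is $O(\vv)$ on the circle of radius $R_0$. By Theorem \ref{thm:general} it vanishes at infinity to order at least $r/2$. The Schwarz lemma gives the result with $\vartheta=(R_0/|Q|)^{1/2}$.
\end{proof}

For $T=X_{1,n}$ this proves \eqref{eq:triangle}. As another example, if $T$ is the icosahedron and $Q\ge36$, then
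$$P(T_n,Q)\sim C^2\,\frac{(x^4,x^6;x^5)_\infty^{12}}{(x^5,x^7;x^6)_\infty^{12}}\;W^{10n^2+2}.$$
The restriction on $|Q|$ comes only from the bound on the roots. All our products converge for every real $Q>4$, and we expect the asymptotic formulas for lattice polygons to hold in that range, but we have not proved this.

\end{document}
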